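# Two-term Szegő theorem for generalised anti-Wick operators with symbols of bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oldfield found two terms in the asymptotics of the trace of a function of a generalised anti-Wick operator, for Schwartz windows, a smooth function, and a dilated symbol that is $C^2$ apart from a jump across a $C^2$ hypersurface. We prove the two-term formula for every symbol of bounded variation, all windows with finite first moments in time and frequency, and every Lipschitz function. The second term is an integral over the jump set. The Lipschitz condition is necessary, and for equal windows and indicator symbols so are the other two conditions. We also find the exact class of functions for Schwartz windows, which is larger. The corresponding formula for the eigenvalue counting function holds in $L^1$ with respect to the level when the symbol has no Cantor part, but it can fail at almost every level.

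## 1 Introduction

Let $n=2d$. Given a symbol $p$ and a smoothing factor $W$ on the phase space $\mathbb R^n$, we study the Weyl operators
$$T_r[p]:=\operatorname{op}[W*p_r],\qquad p_r(z):=p(z/r),$$
on $L^2(\mathbb R^d)$ for large $r$. When $W$ is the Wigner transform of a pair of windows these are the generalised anti-Wick operators, also called Gabor–Toeplitz or time–frequency localisation operators. Oldfield (2015) proved that
$$\operatorname{tr}f(T_r[p])=r^nA_0+r^{n-1}A_1+O(r^{n-2})$$
when $p=a\chi_\Omega$ with $a$ and $\partial\Omega$ of class $C^2$, $W$ is a Schwartz function, and $f$ is entire or, in the self-adjoint case, smooth.

This article determines how far the two terms persist. The main result (Theorem 2.3) allows any $p$ of bounded variation, any $W$ with a finite first moment in a weak sense, and any Lipschitz $f$. The symbol may be unbounded, its jump set may be dense, and its derivative may have a Cantor part. Only the jumps contribute to $A_1$. Theorem 2.5 characterises the functions $f$ for which the formula holds for all such symbols. Proposition 2.6 shows that the conditions on $W$ and $p$ are necessary when $\operatorname{op}[W]\ge0$ and $p$ is an indicator function.

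Our remainder is $o(r^{n-1})$, and no rate is possible in this generality. Under Oldfield's hypotheses his remainder is smaller, and we do not reprove it.

The proof (outlined in §3.1) uses no symbolic calculus. Following Berezin (1972), we compute the trace in coherent states. We then rewrite the error as the integral of a bounded local quantity against the variation measure $|Dp|$. Its pointwise limit is found by blow-up, a method familiar from the calculus of variations (Fonseca and Müller, 1993). The main difficulty is that, for Lipschitz $f$, the Cantor part can produce local errors of the same order as the jumps. The coarea formula shows that it does so only at a null set of levels.

**Related Szegő-type theorems.** The first term is due to Feichtinger and Nowak (2001). For Berezin–Toeplitz operators whose symbol is the indicator function of a smooth domain, Charles and Estienne (2020) obtained a complete expansion for polynomial $f$ and two terms for non-smooth $f$. Apredoaei (2026) extended this to non-compact manifolds. Leschke, Sobolev and Spitzer (2021) treated Landau levels, again for indicator functions of smooth domains. For truncated Wiener–Hopf operators, Sobolev (2018) allowed piecewise smooth domains and non-smooth $f$. When $f(t)=t^2$ the trace is a non-local quadratic energy, and our formula reduces to a jump detection formula of the kind proved by Poliakovsky (2017); see also Antezana et al. (2026). I know of no earlier two-term formula for general $f$ and general symbols of bounded variation.

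**Related eigenvalue counting function results.** For indicator symbols, Abreu, Gröchenig and Romero (2016) bounded the second term by the perimeter times a first moment of the window. See Luef and Skrettingland (2020) for mixed states and Marceca and Romero (2023) for finer bounds. Oldfield found the second term for $C^2$ domains. Camper and Guan (2026) showed, for the Gaussian window in one dimension, that convergence to the limiting profile can be arbitrarily slow for unions of discs. They also report that Oldfield's counting formula is known for more general domains. I have not seen the source they cite, and claim no novelty for the counting formula with indicator symbols.

**Notation.** We write $\|\cdot\|_1$ for the trace norm, $\mathcal H^{n-1}$ for Hausdorff measure, $B_R$ for the ball of radius $R$ about $0$, and $n':=n/(n-1)\in(1,2]$. The space $BV=BV(\mathbb R^n)$ consists of the integrable functions whose gradient $Dp$ is a finite measure, and $SBV$ consists of those with no Cantor part. The jump set $J_p$, the one-sided values $p^\pm$ and the normal $\nu$, which points towards $p^+$, are recalled in §4.

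## 2 Statement of results

### 2.1 Weyl quantisation preliminaries

We use the quantisation
$$(\operatorname{op}[q]u)(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}q\bigl(\tfrac{x+y}2,\xi\bigr)u(y)\,dy\,d\xi .$$
Let $Z=(x,-i\nabla)$, and let $U_z$ be the unitary phase space shifts, so that $U_z\operatorname{op}[q]U_z^*=\operatorname{op}[q(\cdot-z)]$. Put
$$g(x):=\pi^{-d/4}e^{-|x|^2/2},\qquad g_z:=U_zg,\qquad \gamma(z):=\pi^{-d}e^{-|z|^2}.$$
Then (Folland, 1989) $\operatorname{op}[F(\omega\cdot z)]=F(\omega\cdot Z)$ for $\omega\in\mathbb R^n$, and for trace class $A$,
$$\langle\operatorname{op}[q]g_z,g_z\rangle=q*\gamma(z),\qquad \operatorname{tr}A=(2\pi)^{-d}\int\langle Ag_z,g_z\rangle\,dz.\tag{2.1}$$

For $W\in L^2(\mathbb R^n)$ write $S_W:=(2\pi)^d\operatorname{op}[W]$. Thus $S_\gamma$ is the projection onto $g$. If $W$ is Schwartz then $S_W$ has trace $\int W$, and such operators are dense in the trace class. Whenever $S_W$ is trace class we have (Werner, 1984)
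$$T[q]:=\operatorname{op}[W*q]=(2\pi)^{-d}\int q(w)\,U_wS_WU_w^*\,dw,\tag{2.2}$$
$$\|T[q]\|\le\|S_W\|_1\|q\|_{L^\infty},\qquad \|T[q]\|_1\le(2\pi)^{-d}\|S_W\|_1\|q\|_{L^1}.\tag{2.3}$$
If $A,B$ are self-adjoint and trace class and $f(0)=0$, Krein's bound on the spectral shift function (Birman and Yafaev, 1993) gives
$$|\operatorname{tr}f(A)-\operatorname{tr}f(B)|\le\operatorname{Lip}(f)\,\|A-B\|_1.\tag{2.4}$$

### 2.2 Szegő theorem

**Condition 2.1.** The operator $S_W$ is trace class, $\operatorname{tr}S_W=1$, and $\int|z|\,|W*\gamma(z)|\,dz<\infty$.

Every Schwartz function with integral $1$ satisfies this, but $W$ need not be integrable.

**Condition 2.2.** Let $p\in BV$ and $f(0)=0$, and let one of the following hold.

1. The function $p$ is bounded and $f$ is entire.
2. The functions $p$ and $W$ are real-valued and $f:\mathbb R\to\mathbb R$ is Lipschitz.

For unit vectors $\omega$ define the profile
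$$Q_\omega(\lambda):=\operatorname{tr}\bigl(S_W\,\chi_{(-\infty,\lambda]}(\omega\cdot Z)\bigr).$$
Its total variation in $\lambda$ is at most $\|S_W\|_1$. For Schwartz $W$ it is the integral of $W$ over $\{z\cdot\omega\le\lambda\}$, as in Oldfield (2015).

**Theorem 2.3.** *Let $W,p,f$ satisfy Conditions 2.1 and 2.2. Then, as $r\to\infty$,*
$$\operatorname{tr}f(T_r[p])=r^{n}A_0(p,f)+r^{n-1}A_1(p,f;W)+o(r^{n-1}),\tag{2.5}$$
*where the coefficients are the absolutely convergent integrals*
$$A_0=(2\pi)^{-d}\int f(p(z))\,dz,\qquad A_1=(2\pi)^{-d}\int_{J_p}\int_{\mathbb R}G_y(\lambda)\,d\lambda\,d\mathcal H^{n-1}(y),$$
$$G_y:=f\bigl((1-Q_\nu)p^-+Q_\nu p^+\bigr)-(1-Q_\nu)f(p^-)-Q_\nu f(p^+).$$
*Under Condition 2.2(2) we also have, for every $r>0$,*
$$|\operatorname{tr}f(T_r[p])-r^nA_0|\le C_W\operatorname{Lip}(f)\,r^{n-1}|Dp|(\mathbb R^n).\tag{2.6}$$
*If in addition $p\in SBV$, then (2.5) is uniform over all $f$ with $\operatorname{Lip}(f)\le1$.*

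For Oldfield's symbols $a\chi_\Omega$ we have $p^-=0$ and $p^+=a$ on $\partial\Omega$, and $A_1$ is his coefficient.

To describe exactly which $f$ can be used, put
$$\beta_f(t,h):=h^{-1}\min_{\ell\text{ affine}}\ \max_{|s-t|\le h}|f(s)-\ell(s)|.$$

**Condition 2.4.** The function $\beta_f$ is bounded on bounded subsets of $\mathbb R\times(0,\infty)$, and $\beta_f(t,h)\to0$ as $h\to0$ for almost every $t$.

The first requirement defines the local Zygmund class (Zygmund, 1945). Condition 2.4 holds for locally Lipschitz functions and also for $t\log|t|$, so it covers the von Neumann entropy.

Let $f:\mathbb R\to\mathbb R$ be continuous with $f(0)=0$. We call $f$ *admissible for $W$* if, for every real, bounded, compactly supported $p\in BV$, the operators $f(T_r[p])$ are trace class, the double integral $A_1$ converges absolutely, and (2.5) holds.

**Theorem 2.5.**

1. *The function $f$ is admissible for every real $W$ satisfying Condition 2.1 if and only if it is locally Lipschitz.*
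2. *If $f$ satisfies Condition 2.4, it is admissible for every real Schwartz $W$ with integral $1$. Conversely, if $f$ is admissible for $W=\gamma$, it satisfies Condition 2.4.*

The function $f(t)=t-t^2$, for which $A_0(\chi_\Omega,f)=0$, shows that the remaining hypotheses and the remainder are sharp.

**Proposition 2.6.** *Let $f(t)=t-t^2$.*

1. *Let $S_W\ge0$ have trace $1$, and let $0<|\Omega|<\infty$. Then $\liminf_{r\to\infty}r^{1-n}\operatorname{tr}f(T_r[\chi_\Omega])$ is finite if and only if $\chi_\Omega\in BV$ and $W$ satisfies Condition 2.1.*
2. *Let $W=\gamma$ and let $0<\eta(r)\to0$. There is $\chi_\Omega\in BV$ for which the remainder in (2.5) is not $O(\eta(r)r^{n-1})$.*

### 2.3 Eigenvalue counting function

Let $p$ and $W$ be real. Put $f_\delta:=\chi_{(\delta,\infty)}$ for $\delta>0$ and $f_\delta:=-\chi_{(-\infty,\delta)}$ for $\delta<0$. Up to sign, $\operatorname{tr}f_\delta(T_r[p])$ counts the eigenvalues beyond $\delta$. Set
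$$\Delta_r(\delta):=r^{1-n}\bigl(\operatorname{tr}f_\delta(T_r[p])-r^nA_0(p,f_\delta)\bigr),\qquad \Delta(\delta):=A_1(p,f_\delta;W).$$

**Corollary 2.7.** *Let $W$ satisfy Condition 2.1. If $p\in BV$ then $\Delta_r\to\Delta$ weakly in $L^1(\mathbb R)$. If $p\in SBV$ then $\|\Delta_r-\Delta\|_{L^1}\to0$.*

*Proof.* For Lipschitz $f$ with $f(0)=0$ we have $f=\int f'(\delta)f_\delta\,d\delta$. Also $\int|f_\delta(s)-f_\delta(t)|\,d\delta=|s-t|$, which justifies Fubini's theorem in each term of (2.5). The remainder there is therefore $r^{n-1}\int f'\,(\Delta_r-\Delta)\,d\delta$, and $f'$ ranges over all of $L^\infty$. ∎

For $W=\gamma$ the profile is the Gaussian distribution function $Q$, with $Q'(\lambda)=\pi^{-1/2}e^{-\lambda^2}$. Orienting $J_p$ so that $p^-<p^+$, we get for almost every $\delta$
$$\Delta(\delta)=-(2\pi)^{-d}\int_{J_p\cap\{p^-<\delta<p^+\}}Q^{-1}\Bigl(\frac{\delta-p^-}{p^+-p^-}\Bigr)\,d\mathcal H^{n-1}.\tag{2.7}$$

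If $p$ is an indicator function, then $\Delta_r$ is monotone on $(0,1)$, so it converges there at every continuity point of $\Delta$. One might hope for norm convergence for all $p\in BV$, or for convergence at almost every level for all $p\in SBV$. Both are false.

**Theorem 2.8.** *Let $W=\gamma$.*

1. *There is a continuous, compactly supported $p\in BV$ for which $\Delta=0$ but $\|\Delta_r\|_{L^1}\not\to0$.*
2. *There is $p\in W^{1,1}(\mathbb R^n)$ with $0\le p\le1$ for which $\Delta=0$ but $\limsup_{r\to\infty}\Delta_r(\delta)=+\infty$ for almost every $\delta\in(0,1)$.*

### 2.4 Generalised anti-Wick operators

The operator with windows $\varphi_1,\varphi_2$ corresponds to $S_W=\langle\cdot,\varphi_1\rangle\varphi_2$.

**Remark 2.9.** Condition 2.1 holds if $\langle\varphi_2,\varphi_1\rangle=1$ and each window satisfies
$$\int|x|\,|\varphi(x)|^2\,dx+\int|\xi|\,|\hat\varphi(\xi)|^2\,d\xi<\infty .$$
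For equal normalised windows the two conditions are equivalent.

Indeed, $W*\gamma(z)=(2\pi)^{-d}\langle g_z,\varphi_1\rangle\langle\varphi_2,g_z\rangle$, and the marginals of $(2\pi)^{-d}|\langle\varphi,g_z\rangle|^2$ are $|\varphi|^2*g^2$ and $|\hat\varphi|^2*g^2$. The remark follows by the Cauchy–Schwarz inequality.

## 3 Proof

### 3.1 Overview

There are three steps. In §3.2 the error is written as an integral against $|Dp|$, and in §3.3 we find the limit of the integrand. Both steps assume that $W$ is Schwartz, and §3.4 removes this assumption. The converse statements and counterexamples are proved in §3.5.

The first two steps treat three cases together. Cases (1) and (2) are those of Condition 2.2. In **case (3)**, $W$ and $p$ are real, $p\in BV$ is bounded with compact support, and $f$ satisfies Condition 2.4.

In case (3) only the values of $f$ on a bounded interval matter, so we multiply $f$ by a smooth cut-off $\zeta$. This preserves Condition 2.4, because $\beta_{\zeta f}\le C\beta_f+o(1)$ as $h\to0$, uniformly in $t$. Hence in both cases (2) and (3), $\beta_f$ is bounded and $\beta_f(t,h)\to0$ for almost every $t$. The same is then true of
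$$\beta_f^*(t,h):=\sum_{i\ge0}2^{-i(n'-1)}\beta_f(t,2^ih).$$

**Lemma 3.1.** *Let $f$ be continuous with $\beta_f$ bounded.*

1. *For each $t$ and $h>0$ there is an affine $\ell$ such that, for all $s$,*
$$|f(s)-\ell(s)|\le Ch\,\beta_f^*(t,h)\,(1+|s-t|/h)^{n'}.$$
2. *For each $L$, the functions*
$$F_{t,h}(u):=h^{-1}\bigl(f(t+hu)-(1-u)f(t)-uf(t+h)\bigr),\qquad t\in\mathbb R,\ h\ne0,$$
*form a bounded set in $C^{1/2}([-L,L])$.*

*Proof.* Let $\ell_i$ be the best affine approximation to $f$ on $I_i=[t-2^ih,t+2^ih]$, and let $b_i=\beta_f(t,2^ih)$. On $I_i$ we have $|\ell_{i+1}-\ell_i|\le2^ih(b_i+2b_{i+1})$. On $I_j$ with $j\ge i$ the same bound holds with $2^j$ in place of $2^i$. So on $I_j$,
$$|f-\ell_0|\le3\cdot2^jh\sum_{i\le j}b_i\le3\cdot2^{jn'}h\,\beta_f^*(t,h),$$
which proves part 1.

For part 2, $F=F_{t,h}$ satisfies $\beta_F\le\sup\beta_f$ and $F(0)=F(1)=0$. So for $L\ge1$ its best affine approximation on $[-L,L]$ has bounded coefficients. The slope of the best approximation changes by a bounded amount on passing to a subinterval of at least half the length. Hence $|F(u)-F(u')|\le C|u-u'|\bigl(1+\bigl|\log|u-u'|\bigr|\bigr)$ on $[-L,L]$. ∎

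Since $G_y$ vanishes when $Q_\nu$ is replaced by $\chi_{[0,\infty)}$, we have
$$|G_y|\le C\,|p^+-p^-|\,|Q_\nu-\chi_{[0,\infty)}|^{\alpha},\tag{3.1}$$
with $\alpha=1$ in cases (1) and (2), and with $\alpha=\frac12$ in case (3) by Lemma 3.1(2). So $A_1$ converges absolutely for Schwartz $W$.

The operator $f(T_r[p])$ is trace class in all three cases. In case (3) this is because $|f(s)|\le C|s|^{1/2}$, while $T_r[p]$ has a Schwartz symbol and hence rapidly decreasing eigenvalues.

### 3.2 Step 1: Localisation

Let $W$ be Schwartz and let $p\neq0$. Put $k(w):=(1+|w|)^{-n-1}$. For $q$ of locally bounded variation set
$$\sigma=\sigma(q):=\int k\,d|Dq|,\qquad m=m(q):=|B_1|^{-1}\int_{B_1}q .$$
For $R\ge1$ we have $|Dq|(B_R)\le CR^{n+1}\sigma$. By (B1) in §4, the mean of $q$ over $B_R$ differs from $m$ by at most $CR^{n+1}\sigma$, and so $\|q-m\|_{L^{n'}(B_R)}\le CR^{2n}\sigma$. Thus for every rapidly decreasing $\psi\ge0$,
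$$\int|q-m|^s\psi\le C_\psi\,\sigma^s\qquad(1\le s\le n').\tag{3.2}$$
If $u$ is Schwartz then $\|S_WU_w^*u\|$ decreases rapidly in $w$, and the same holds for $S_W^*$. Since $T[1]=I$, (2.2) and (3.2) give
$$\|(T[q]-m)g\|+\|(T[q]-m)^*g\|\le C\sigma.\tag{3.3}$$

For a Schwartz function $\kappa$ with integral $1$, define the local error
$$\Psi_\kappa(f,q):=\langle f(T[q])g,g\rangle-\int f(q(w))\,\kappa(w)\,dw .$$
We use $\kappa=\gamma$ and $\kappa=K$, where $K(w):=W*\gamma(-w)$. By (2.1),
$$\Psi_K(f,q)=\bigl\langle\bigl(f(T[q])-T[f(q)]\bigr)g,g\bigr\rangle,$$
which vanishes when $f$ is affine.

**Lemma 3.2.** *Let $q$ be a translate of $p_r$. With constants independent of $r$ and of the translation, the following hold.*

1. *In case (1), $|\Psi_K(f,q)|\le C\min(\sigma,\sigma^{n'})$.*
2. *In cases (2) and (3), $|\Psi_K(f,q)|\le Ch\,\beta_f^*(t,h)$ whenever $h\ge\sigma+|t-m|$.*
3. *In case (2), $|\Psi_\kappa(f,q)|\le C_{W,\kappa}\operatorname{Lip}(f)\,\sigma$.*

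*In particular $|\Psi_K(f,q)|\le C\sigma$ in every case.*

*Proof.* For part 1 write $f(s)=f(m)+f'(m)(s-m)+(s-m)^2f_m(s)$. The entire functions $f_m$ are locally bounded, uniformly in $|m|\le\|p\|_{L^\infty}$. So $\|f_m(T[q])\|\le C$ by (2.3). Using (3.2), (3.3) and the boundedness of $q$,
$$|\Psi_K|\le C\|(T[q]-m)g\|\,\|(T[q]-m)^*g\|+C\int|q-m|^2|K|\le C(\sigma^2+\sigma^{n'}).$$
Also $|\Psi_K|\le C$, and part 1 follows.

For part 2, let $\tau$ be the spectral measure of $T[q]$ at $g$. By (3.3) and (3.2),
$$\int|s-t|^2\,d\tau(s)\le Ch^2,\qquad \int|q-t|^{n'}|K|\le Ch^{n'}.$$
Replace $f$ by $f-\ell$ with $\ell$ from Lemma 3.1(1), and recall that $n'\le2$.

For part 3, replace $f$ by $f-f(m)$ and use (3.2) and (3.3). The last assertion follows from part 1, or from part 2 with $t=m$ and $h=\sigma$. ∎

We must find the limit of
$$E_r(f):=(2\pi)^dr^{1-n}\bigl(\operatorname{tr}f(T_r[p])-r^nA_0\bigr).$$

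**Lemma 3.3.** *Put $q_{y,v,r}(w):=p\bigl(y+(w-v)/r\bigr)$. For $\kappa=K$, and in case (2) for any $\kappa$,*
$$E_r(f)=\int\!\!\int\frac{\Psi_\kappa(f,q_{y,v,r})}{\sigma(q_{y,v,r})}\,k(v)\,dv\,|Dp|(dy).\tag{3.4}$$

*Proof.* We have $U_{rz}^*T_r[p]U_{rz}=T[p(z+\cdot/r)]$. So (2.1) and $\int\kappa=1$ give
$$E_r(f)=r\int\Psi_\kappa\bigl(f,p(z+\cdot/r)\bigr)\,dz.$$
Multiply and divide the integrand by
$$\sigma\bigl(p(z+\cdot/r)\bigr)=r^{n-1}\int k(r(y-z))\,|Dp|(dy)>0.$$
The ratio $\Psi_\kappa/\sigma$ is bounded by Lemma 3.2, so Fubini's theorem applies. Now substitute $z=y-v/r$. ∎

The measure in (3.4) is finite and independent of $r$, and the integrand is bounded. Together with Lemma 3.2(3) this proves (2.6) for Schwartz $W$. It also reduces (2.5) to finding the pointwise limit of the integrand.

### 3.3 Step 2: Trace asymptotics

**Lemma 3.4.** *Let each $q_j$ be a constant plus a function in $BV$, with $\sup_j\sigma(q_j)<\infty$. Let $q_j\to q$ in $L^1_{\rm loc}$, where $q$ is bounded or affine. Assume that the $q_j$ are uniformly bounded in cases (1) and (3), and real in cases (2) and (3). Then $\Psi_\kappa(f,q_j)\to\Psi_\kappa(f,q)$. In case (2) the convergence is uniform over $\operatorname{Lip}(f)\le1$.*

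*Proof.* The means $m(q_j)$ converge, so (3.2) controls the tails, and $\int|q_j-q|\psi\to0$ for every rapidly decreasing $\psi$. This deals with the second term of $\Psi_\kappa$. By (2.2) it also gives $T[q_j]u\to T[q]u$ for Schwartz $u$.

In cases (1) and (3) the operators are uniformly bounded, so $f(T[q_j])\to f(T[q])$ strongly by polynomial approximation.

In case (2), $T[q]$ is bounded or of the form $c+\xi\cdot Z$, so the Schwartz space is a core for it. Hence $T[q_j]\to T[q]$ in the strong resolvent sense, and the spectral measures at $g$ converge weakly (Reed and Simon, 1980, Theorems VIII.25 and VIII.20). Their second moments are bounded, by (3.3). By the Arzelà–Ascoli theorem, the integrals of $f$ against them converge uniformly over $\operatorname{Lip}(f)\le1$. ∎

*Proof of (2.5) for Schwartz $W$.* We take $\kappa=K$ in (3.4) and abbreviate $q=q_{y,v,r}$. In the notation of (B3),
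$$\sigma(q)=\int k(w+v)\,\mu_{y,r}(dw).$$
The growth bounds in (B3) and (B4) allow us to pass to the limit in this integral.

**Jump points.** Fix $y\in J_p$ at which (B3) holds, and put $\lambda=v\cdot\nu$. As $r\to\infty$,
$$q\to q^\lambda:=p^-+(p^+-p^-)\chi_{\{w\cdot\nu>\lambda\}}\ \text{ in }L^1_{\rm loc},\qquad \sigma(q)\to|p^+-p^-|\int_{\{w\cdot\nu=\lambda\}}k\,d\mathcal H^{n-1}.$$
Apply Lemma 3.4 and integrate in $v$, first over the hyperplanes $v\cdot\nu=\lambda$. The inner integral in (3.4) then tends to
$$|p^+-p^-|^{-1}\int_{\mathbb R}\Psi_K(f,q^\lambda)\,d\lambda .$$
Now $T[q^\lambda]=p^-+(p^+-p^-)Q_\nu(\nu\cdot Z-\lambda)$, and $T[f(q^\lambda)]$ is given by the same formula with $f(p^\pm)$ in place of $p^\pm$. Hence
$$\Psi_K(f,q^\lambda)=\langle G_y(\nu\cdot Z-\lambda)g,g\rangle,\qquad \int\Psi_K(f,q^\lambda)\,d\lambda=\int G_y(\lambda)\,d\lambda .$$
Since $|Dp|=|p^+-p^-|\,\mathcal H^{n-1}$ on $J_p$, the contribution of $J_p$ to (3.4) tends to $(2\pi)^dA_1$.

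**Other points.** For $|Dp|$-almost every $y\notin J_p$, (B3) gives $\sigma(q)\to0$ for every $v$. In case (1), Lemma 3.2(1) then shows that the integrand tends to zero.

In cases (2) and (3) we insert the coarea formula (B5) into (3.4). It is then enough to consider $y$ in the reduced boundary of $\{p>t\}$, where $t$ is a level at which $\beta_f^*(t,h)\to0$. The set $\{p>t\}$ has density $\frac12$ at $y$. So for large $r$, each of $\{q>t\}$ and $\{q\le t\}$ fills at least a third of the ball $v+B_1$. On one of these two sets $|q-m|\ge|t-m|$, and therefore by (3.2)
$$|t-m|\le\frac3{|B_1|}\int_{v+B_1}|q-m|\le C_v\,\sigma .$$
Lemma 3.2(2) with $h=(1+C_v)\sigma$ gives
$$|\Psi_K(f,q)|/\sigma\le C(1+C_v)\,\beta_f^*\bigl(t,(1+C_v)\sigma\bigr)\to0 .$$
Dominated convergence now yields $E_r(f)\to(2\pi)^dA_1$. ∎

Case (3) proves the first assertion of Theorem 2.5(2).

*Proof of uniformity for Schwartz $W$ and $p\in SBV$.* Translating $W$ conjugates $T_r[p]$ by a unitary operator and translates each $Q_\omega$. This changes neither side of (2.5), so we may assume that $\int zW(z)\,dz=0$. We now use (3.4) with $\kappa=\gamma$. By Lemma 3.2(3), it suffices to show that the integrand converges almost everywhere, uniformly in $f$, and that its limit has integral $(2\pi)^dA_1$.

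At jump points uniform convergence follows from Lemma 3.4 as before. The change of $\kappa$ does not affect the contribution, because
$$\int(\Psi_\gamma-\Psi_K)(f,q^\lambda)\,d\lambda=\bigl(f(p^+)-f(p^-)\bigr)\int(w\cdot\nu)(K-\gamma)(w)\,dw=0 .$$

Off $J_p$ we have $|Dp|=|\nabla p|\,dy$, so we may assume that (B4) holds at $y$ and that $\nabla p(y)\ne0$. Put $\tilde q:=r(q-p(y))$ and $\tilde f(s):=rf(p(y)+s/r)$. Then $\operatorname{Lip}(\tilde f)\le1$ and
$$\Psi_\gamma(f,q)/\sigma(q)=\Psi_\gamma(\tilde f,\tilde q)/\sigma(\tilde q).$$
By (B4), $\tilde q\to\ell:=\nabla p(y)\cdot(w-v)$ in $L^1_{\rm loc}$, and $\sigma(\tilde q)\to|\nabla p(y)|\int k>0$. Since $W*\ell=\ell$, we have $F(T[\ell])=\operatorname{op}[F(\ell)]$. So (2.1) gives $\Psi_\gamma(F,\ell)=0$ for every Lipschitz $F$. By Lemma 3.4 the integrand tends to zero uniformly in $f$. ∎

### 3.4 Step 3: General windows

Approximating $S_W$ in trace norm would only give an error of order $r^n$. The next lemma gains a power of $r$. Superscripts show the dependence on $W$.

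**Lemma 3.5.** *Let $W$ satisfy Condition 2.1. There are Schwartz functions $W_j$ with integral $1$, real if $W$ is real, and numbers $\eta_j\to0$, such that $\sup_j\|S_{W_j}\|_1<\infty$ and, for all $q\in BV$ and all $\omega$,*
$$\|\operatorname{op}[(W-W_j)*q]\|_1\le\eta_j\,|Dq|(\mathbb R^n),\qquad \|Q^W_\omega-Q^{W_j}_\omega\|_{L^1(\mathbb R)}\le\eta_j .$$

*Proof.* Put $H:=W*\gamma$ and $\Gamma:=\gamma*\gamma$. By (2.1), $H$ is integrable with integral $1$. Choose Schwartz functions $V_j$ and $H_j$, real if $W$ is real, with
$$\|S_{W-V_j}\|_1\to0,\qquad \int(1+|z|)\,|H-H_j|\,dz\to0,\qquad \int H_j=1 .$$
Set $W_j:=V_j-V_j*\Gamma+\gamma*H_j$. Then $\int W_j=1$ and $\|S_{W_j}\|_1\le2\|S_{V_j}\|_1+\|H_j\|_{L^1}$. With $\delta_0$ the unit mass at the origin,
$$W-W_j=(W-V_j)*(\delta_0-\Gamma)+\gamma*(H-H_j).\tag{3.5}$$
If a measure $\mu$ has total mass zero, (B1) gives $\|\mu*q\|_{L^1}\le|Dq|(\mathbb R^n)\int|z|\,d|\mu|$. We apply this to $\delta_0-\Gamma$ and to $H-H_j$. By (2.3) and (3.5), the first estimate holds with
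$$\eta_j:=\|S_{W-V_j}\|_1\int|z|\,\Gamma\,dz+\int|z|\,|H-H_j|\,dz .$$
For the second, note that $Q_\omega^{V*\mu}(\lambda)=\int Q^V_\omega(\lambda-\omega\cdot z)\,\mu(dz)$ and that $Q_\omega^V$ has total variation at most $\|S_V\|_1$. The same argument therefore applies in one dimension. ∎

*Proof of Theorem 2.3.* Lemma 3.5 gives $\sup_\omega\|Q_\omega-\chi_{[0,\infty)}\|_{L^1}<\infty$, so $A_1$ converges absolutely by (3.1).

Consider case (2). Since $|Dp_r|(\mathbb R^n)=r^{n-1}|Dp|(\mathbb R^n)$, Lemma 3.5 and (2.4) show that replacing $W$ by $W_j$ changes $r^{1-n}\operatorname{tr}f(T_r[p])$ by at most $\eta_j\operatorname{Lip}(f)|Dp|(\mathbb R^n)$, for every $r$. It changes $A_1$ by at most twice this amount. Letting $r\to\infty$ and then $j\to\infty$ proves (2.5) and the uniformity statement. Fixing $j$ gives (2.6).

In case (1) the operators and profiles are uniformly bounded. The same argument works with (2.4) replaced by $\|f(A)-f(B)\|_1\le C\|A-B\|_1$, which follows from the power series of $f$. ∎

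For bounded $p$ only a bounded interval of values matters, so this also proves the sufficiency in Theorem 2.5(1).

### 3.5 Converse statements

*Proof of Proposition 2.6.* Put $\Theta(v):=(2\pi)^{-d}\operatorname{tr}(S_WU_vS_WU_v^*)=\int W(z)W(z-v)\,dz$. This is a continuous probability density with $\Theta(0)>0$. By (2.2),
$$r^{1-n}\operatorname{tr}f(T_r[\chi_\Omega])=\frac1{2(2\pi)^d}\int\Theta(v)\;r\,\|\chi_\Omega(\cdot-v/r)-\chi_\Omega\|_{L^1}\,dv.\tag{3.6}$$
The factor multiplying $\Theta(v)$ is at most the directional variation $V(v):=|v\cdot D\chi_\Omega|(\mathbb R^n)\in[0,\infty]$, and converges to it.

For part 1, sufficiency is contained in Theorem 2.3. For necessity we use Fatou's lemma, as in non-local characterisations of $BV$ (Dávila, 2002). It gives $\int\Theta V<\infty$. So $V$ is finite almost everywhere near $0$, and hence $\chi_\Omega\in BV$. Then $V$ is a norm, because a non-zero integrable function cannot be constant in any direction. Thus $\int|v|\,\Theta\,dv<\infty$. The probability density $H=W*\gamma$ has autocorrelation $\Theta*\gamma*\gamma$, so
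$$\iint|z-w|\,H(z)H(w)\,dz\,dw<\infty .$$
Hence $H$ has a finite first moment.

For part 2 we follow Camper and Guan (2026). Let $\Omega$ be a union of well separated balls with radii $\rho_j$, where $\sum\rho_j^{n-1}<\infty$. The limit of (3.6) is $A_1=c_1\sum\rho_j^{n-1}$, while the triangle inequality bounds (3.6) by $\sum\min(c_1\rho_j^{n-1},c_2r\rho_j^n)$. The difference is at least $\frac{c_1}2\sum_{\rho_j\le c/r}\rho_j^{n-1}$, for some $c>0$. Choose $r_i\to\infty$ with $\eta(r_i)\le4^{-i}$. For each $i$ use finitely many balls of radius at most $c/r_i$ with $\sum\rho_j^{n-1}=2^{-i}$. ∎

The remaining proofs use a family of radial symbols. For an interval $[t_0,t_1]$, let $X$ be the set of non-increasing functions $\rho:[t_0,t_1]\to[1,2]$ with the $L^1$ metric. This is a complete metric space. The $\rho$ that are constant on a given subinterval form a closed, nowhere dense set, so the strictly decreasing $\rho$ form a residual set. Put
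$$p_\rho:=t_0\chi_{B_3}+\int_{t_0}^{t_1}\chi_{B_{\rho(t)}}\,dt .$$
These functions are uniformly bounded in $BV$ and in $L^\infty$, and depend continuously on $\rho$ in $L^1$. Inside $B_3$, the function $p_\rho$ has one jump for each maximal interval $I$ on which $\rho$ is constant. This jump lies on the sphere of radius $\rho(I)$, and its two values are the endpoints of $I$.

*Proof of the converse statements in Theorem 2.5.* For a real radial $W$ with profile $Q$, and an interval $I=[s,t]$, put
$$\Lambda_f(I):=\int_{\mathbb R}\Bigl(f\bigl(s+(t-s)Q\bigr)-(1-Q)f(s)-Qf(t)\Bigr)\,d\lambda .$$
Let $\bar\Lambda_f(I)$ be the integral of the absolute value of the same integrand.

**(a) If $f$ is admissible for $W$, then $\bar\Lambda_f(I)\le C_L|I|$ for all $I\subset[-L,L]$.** Otherwise there are $I_j=[s_j,t_j]\subset[-L,L]$ with $\bar\Lambda_f(I_j)\ge4^j|I_j|$. In a bounded region take balls $D_j$ of radius $2^{-j}$ with disjoint closures. In the interior of $D_j$ take a finite union $D_j'$ of disjoint closed balls with total perimeter $2^{-j}/|I_j|$. Then
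$$p=\sum_j\bigl(s_j\chi_{D_j}+|I_j|\chi_{D_j'}\bigr)$$
is bounded, compactly supported and in $BV$. But $\int_{J_p}\int|G_y|\ge\sum2^j=\infty$, a contradiction.

In (b)–(d), $f$ is admissible for $W=\gamma$.

**(b) The function $\beta_f$ is bounded on bounded sets.** Let $\ell_I$ be the affine function that agrees with $f$ at the endpoints of $I\subset[-L,L]$. Since $0<Q'\le1$, the substitution $u=Q(\lambda)$ gives
$$|I|^{-1}\int_I|f-\ell_I|\le\bar\Lambda_f(I)\le C_L|I|.$$
If $I'$ is a half of $I$, it follows that $|\ell_I-\ell_{I'}|\le CC_L|I|$ on $I'$. Summing over the dyadic subintervals that shrink to a point, and using the continuity of $f$, we get $|f-\ell_I|\le CC_L|I|$ on $I$. This proves (b).

In (c) and (d) we work in a fixed interval $[t_0,t_1]$. After a cut-off far from this interval we may therefore use Lemma 3.1(2).

**(c) There is $\varepsilon(h)\to0$ such that $\sum|\Lambda_f(I_j)|\le\varepsilon(h)$ for all disjoint closed intervals $I_j\subset(t_0,t_1)$ of length at most $h$.** For fixed $r$, the function $\operatorname{tr}f(T_r[p_\rho])$ is continuous on $X$. Indeed, the Weyl symbols depend continuously on $\rho$ in the Schwartz space, so the eigenvalues are continuous and decrease rapidly, uniformly in $\rho$. Moreover $|f(s)|\le C|s|^{1/2}$ near $0$. The coefficient $A_0(p_\rho,f)$ is continuous as well. By admissibility,
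$$A_1(p_\rho,f;\gamma)=\text{const}+c\sum_I\rho(I)^{n-1}\Lambda_f(I),\qquad c>0,$$
is a pointwise limit of continuous functions on $X$. By Baire's theorem its points of continuity form a residual set. So it is continuous at some strictly decreasing $\rho_0$, for which the sum is empty.

Given finitely many $I_j$ as above, let $\rho$ equal $\rho_0$ outside them. On $I_j$, let $\rho$ equal the value of $\rho_0$ at the midpoint of $I_j$. Then $\rho\in X$, $\|\rho-\rho_0\|_{L^1}\le h$, and the maximal intervals on which $\rho$ is constant are exactly the $I_j$. So $\sum\rho(I_j)^{n-1}\Lambda_f(I_j)\to0$ as $h\to0$, uniformly in the family. Applying this separately to the intervals with $\Lambda_f>0$ and to those with $\Lambda_f<0$ proves (c).

**(d) We have $\beta_f(t,h)\to0$ for almost every $t\in(t_0,t_1)$.** For $\theta>0$, let $N_\theta$ be the set of such $t$ for which there are arbitrarily short intervals $I$ with $\operatorname{dist}(t,I)\le|I|/\theta$ and $|\Lambda_f(I)|\ge\theta|I|$. Apply the Vitali covering lemma to the concentric intervals $(1+2/\theta)I$ with $|I|\le h$. By (c), the outer measure of $N_\theta$ is at most $5(1+2/\theta)\theta^{-1}\varepsilon(h)$. So $N_\theta$ is a null set.

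Thus for almost every $t$, and every interval $I$,
$$\Lambda_{F_{t,h}}(I)=h^{-1}\Lambda_f(t+hI)\to0\qquad(h\downarrow0).$$
By Lemma 3.1(2), the $F_{t,h}$ are precompact for locally uniform convergence. By (3.1) and dominated convergence, each limit $F$ satisfies $\Lambda_F(I)=0$ for all $I$. The same holds for any mollification $\tilde F$ of $F$. But
$$\Lambda_{\tilde F}([s,s+h])=-\tfrac12h^2\tilde F''(s)\int Q(1-Q)\,d\lambda+o(h^2).$$
So $F$ is affine, and $F(0)=F(1)=0$ forces $F=0$. Therefore $\beta_f(t,h)\le\max_{|u|\le1}|F_{t,h}(u)|\to0$. This completes the proof of part 2.

**(e) Necessity in part 1.** Suppose that $f$ is admissible for every real $W$ satisfying Condition 2.1, but is not Lipschitz on $[-L,L]$. By subdividing intervals we find $[s_j,s_j+h_j]\subset[-L,L]$ with $|f(s_j+h_j)-f(s_j)|\ge8^jh_j$, where $h_j\to0$ as fast as we please. Put $R_j:=2^{-j}/h_j$ for $j\ge1$. Put also $R_0:=1$ and $h_0:=1-\sum_{j\ge1}h_j$, and set
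$$W:=\sum_{j\ge0}h_jR_j^{-n}\gamma(\cdot/R_j).$$
Since $R_j\ge1$ and $\sum h_jR_j<\infty$, this is the convolution of $\gamma$ with a probability measure that has a finite first moment. So it satisfies Condition 2.1.

Its profile is $Q^W(\lambda)=\sum h_jQ(\lambda/R_j)$, with $Q$ the Gaussian profile. If $h_j$ decreases fast enough, then
$$Q(-2)\,h_j\le Q^W(\lambda)\le2h_j\qquad(-2R_j\le\lambda\le-R_j).$$
By (b), $f$ is within $Ch_j$ of an affine function on $[s_j,s_j+2h_j]$, and the slope of that function has modulus at least $8^j-C$. So for these $\lambda$ we have $|f(s_j+Q^W)-f(s_j)|\ge(c8^j-C)h_j$. For this $W$ it follows that
$$\bar\Lambda_f([s_j,s_j+1])\ge(c8^j-C)\,h_jR_j\to\infty,$$
which contradicts (a). ∎

*Proof of Theorem 2.8.* Take $[t_0,t_1]=[0,1]$ in the definition of $X$. For fixed $r$, the map $p\mapsto\Delta_r$ is continuous from $L^1(\mathbb R^n)$ to $L^1(\mathbb R)$, by (2.3), (2.4) and duality.

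Call $\rho\in X$ an *$N$-staircase* if it takes distinct constant values in $(1,2)$ on the $N$ intervals $(i/N,(i+1)/N)$. Every $\rho\in X$ is a limit of $N$-staircases as $N\to\infty$. For an $N$-staircase, $p_\rho\in SBV$, and (2.7) reads
$$\Delta(\delta)=-c\,\rho(\delta)^{n-1}Q^{-1}(\{N\delta\})\qquad(0<\delta<1),\tag{3.7}$$
where $\{\cdot\}$ is the fractional part and $c>0$.

For part 1, (3.7) gives $\|\Delta\|_{L^1}\ge2c_1$ for all staircases, with a fixed $c_1>0$. By Corollary 2.7, for each $j$ the open set
$$\{\rho\in X:\|\Delta_r\|_{L^1}>c_1\text{ for some }r>j\}$$
is dense. By Baire's theorem some strictly decreasing $\rho$ lies in all these sets. Then $p_\rho$ is continuous, so $\Delta=0$.

For part 2, let $Y$ be the closed subset $\{0\le p\le1\}$ of $W^{1,1}(\mathbb R^n)$. On it $\Delta=0$. Put
$$M_j(p):=\bigl|\{\delta\in(0,1):\Delta_r(\delta)>j\text{ for some rational }r>j\}\bigr|.$$
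This is lower semicontinuous in $p\in L^1$. We show that each open set $\{M_j>1-1/i\}$ is dense in $Y$. Baire's theorem then gives $p\in Y$ with $M_j(p)=1$ for all $j$, as required.

Since $n\ge2$, a cut-off shows that any element of $Y$ is within $o(1)$, as $\varepsilon\to0$, of some $p_0\in Y$ that vanishes on $B_{2\varepsilon}$. Put $P_\rho:=p_0+p_\rho(\cdot/\varepsilon)$. If $\rho$ is $C^1$ with $\rho'<0$, then $P_\rho\in Y$ and $\|P_\rho-p_0\|_{W^{1,1}}\le C\varepsilon^{n-1}$. Such $\rho$ are dense in $X$. By lower semicontinuity it therefore suffices to prove that $M^*:=\sup_{\rho\in X}M_j(P_\rho)$ equals $1$.

Fix $\rho\in X$ and a finite set $\mathcal R$ of rationals greater than $j$. Let $\Sigma\subset(0,1)$ be the set where $\max_{r\in\mathcal R}\Delta_r>j$ for the symbol $P_\rho$. Take $N$-staircases $\rho_N\to\rho$, and let $\Sigma_N$ be the corresponding sets for $P_{\rho_N}$. Then $|\Sigma\setminus\Sigma_N|\to0$.

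For $P_{\rho_N}\in SBV$, formula (3.7) holds with an extra factor $\varepsilon^{n-1}$. So $\Delta>j$ on the set $\Sigma_N':=\{\delta\in(0,1):0<\{N\delta\}<\theta\}$, where $\theta\in(0,1)$ depends only on $j$, $\varepsilon$ and $n$. By Corollary 2.7, $\Delta_r\to\Delta$ almost everywhere along a sequence of rationals tending to infinity. Hence $M_j(P_{\rho_N})\ge|\Sigma_N\cup\Sigma_N'|$.

The indicator functions of the $\Sigma_N'$ converge weakly to the constant $\theta$. Letting $N\to\infty$ therefore gives
$$M^*\ge|\Sigma|+\theta(1-|\Sigma|).$$
Taking the supremum over $\rho$ and $\mathcal R$, we obtain $M^*\ge M^*+\theta(1-M^*)$. So $M^*=1$. ∎

## 4 Appendix: Properties of functions of bounded variation

Let $p\in BV$, with complex-valued functions regarded as $\mathbb R^2$-valued. The following facts are standard. Numbers refer to Ambrosio, Fusco and Pallara (2000).

**(B1)** We have $\|p(\cdot-z)-p\|_{L^1}\le|z|\,|Dp|(\mathbb R^n)$. If $q$ has bounded variation in a ball $B$ and has mean $q_B$ there, then $\|q-q_B\|_{L^{n'}(B)}\le C_n|Dq|(B)$ (§§3.1 and 3.4).

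**(B2)** The jump set $J_p$ consists of the points $y$ for which there are $p^+\ne p^-$ and a unit vector $\nu$ such that, as $r\to\infty$,
$$p(y+w/r)\to p^-+(p^+-p^-)\chi_{\{w\cdot\nu>0\}}\quad\text{in }L^1_{\rm loc}(dw).$$
It is countably $\mathcal H^{n-1}$-rectifiable with normal $\nu$, and
$$|Dp|=|\nabla p|\,dy+|D^cp|+|p^+-p^-|\,\mathcal H^{n-1}|_{J_p},$$
where $D^cp$ is the Cantor part. The first two terms vanish on sets of $\sigma$-finite $\mathcal H^{n-1}$ measure (Theorem 3.78 and Proposition 3.92).

**(B3)** Put $\mu_{y,r}(E):=r^{n-1}|Dp|(y+E/r)$. For $|Dp|$-almost every $y$, as $r\to\infty$, this measure converges vaguely to $|p^+-p^-|\,\mathcal H^{n-1}|_{\nu^\perp}$ if $y\in J_p$, and to $0$ otherwise. This follows from (B2), the density estimates of Theorem 2.56, and the existence of tangent planes for rectifiable measures (Theorem 2.83). Since $|Dp|$ is finite, at these points $\mu_{y,r}(B_R)\le C_yR^{n-1}$ for all $r,R>0$.

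**(B4)** For Lebesgue-almost every $y$,
$$r\bigl(p(y+w/r)-p(y)\bigr)\to\nabla p(y)\cdot w\quad\text{in }L^1_{\rm loc}(dw)$$
(Theorem 3.83). By the differentiation theorem for measures we may also assume that $r\mu_{y,r}\to|\nabla p(y)|\,dw$ vaguely and that $r\mu_{y,r}(B_R)\le C_yR^n$.

**(B5)** If $p$ is real, then $\{p>t\}$ has finite perimeter for almost every $t$, and
$$|Dp|=\int_{\mathbb R}\mathcal H^{n-1}|_{\partial^*\{p>t\}}\,dt,$$
where $\partial^*$ denotes the reduced boundary. A set of finite perimeter has density $\frac12$ at each point of its reduced boundary (Theorems 3.40, 3.59 and 3.61).
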